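\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\No}{\mathbf{No}}
\newcommand{\On}{\mathbf{On}}
\newcommand{\Oz}{\mathbf{Oz}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ext}{Ext}

\title[Initial subgroups and submonoids of $\No$]{Initial subgroups and submonoids of the surreal numbers: criteria that do not presuppose the tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ehrlich and Kaplan characterized the ordered abelian groups isomorphic to initial subgroups of $\No$ by means of power series whose exponents already form an initial subclass of $\No$. We give a criterion that mentions only convex subgroups and their quotients. One of its conditions asks for nested direct complements of the convex subgroups. We show that ``nested'' cannot be omitted, even for countable groups, and determine exactly the ranks for which it can. We also answer the three questions of Ehrlich and Kaplan. The initial submonoids of $\No$ are characterized up to isomorphism. Every discrete initial subgroup of $\No$ is isomorphic to an initial subgroup of the omnific integers. Finally, their optimality theorem remains true for groups, but becomes false for fields, when only set models are allowed.
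\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Conway's ordered field $\No$ of surreal numbers \cite{Co} is also a binary tree, whose ancestor relation $<_s$ is read ``is simpler than''. A subclass of $\No$ is \emph{initial} if it contains the predecessors of its members. We say that an ordered monoid, group or field \emph{has an initial copy} if it is isomorphic to an initial submonoid, subgroup or subfield of $\No$. Ehrlich \cite{E1} proved that all divisible ordered abelian groups and all real closed fields have initial copies. For arbitrary groups, Ehrlich and Kaplan \cite[Theorem 1]{EK} obtained the following criterion, in which $\bD=\bZ[1/2]$.

\smallskip\noindent
\emph{An ordered abelian group has an initial copy exactly when it can be represented as a truncation closed, cross sectional group of power series over an initial class $\Gamma\subseteq\No$, so that the group of coefficients at each $y\in\Gamma$ is initial in $\bR$, and contains $\bD$ if $y$ is a right predecessor of a member of $\Gamma$.}
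\smallskip

The surreal tree occurs on both sides of this equivalence. To use it, one must find both a power series representation and a suitable tree on the exponents. We know of no later improvement; the sequel \cite{EK2} concerns exponential fields. Our main result (Theorem \ref{groups}) removes both the tree and the power series. For groups whose universe is a set it reads as follows.

\smallskip\noindent
\emph{An ordered abelian group has an initial copy if and only if \textup{(a)} its convex subgroups have direct complements that decrease as the subgroups increase, and \textup{(b)} every densely ordered quotient of two of its convex subgroups contains a copy of $\bD$.}
\smallskip

\noindent
Proper classes require one further condition.

After two preliminary sections, in \S4 we extend the theorem of Ehrlich and Kaplan from groups to monoids, with no tree assumed on the exponents. This answers their Question 3. The criterion for monoids still involves power series. In \S5 we deduce the main result and answer their Question 2, on discrete groups, affirmatively.

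One would like to replace (a) by the simpler demand that each convex subgroup be a direct summand. In \S6 we prove that this is possible for the groups with a given ordered set $\Gamma$ of Archimedean classes if and only if $\Gamma$ contains neither a copy of $\bQ$ nor a decreasing $\omega_1$-sequence. In \S7 we settle Question 1 of \cite{EK}. Every non-divisible ordered abelian group is elementarily equivalent to a countable one with no initial copy. On the other hand, there is a theory strictly weaker than that of real closed fields all of whose set models have initial copies.

The use of nested complements to produce power series goes back to Banaschewski \cite{Ba}. Fornasiero, Kuhlmann and Kuhlmann \cite{FKK} characterized truncation closed embeddability of valued fields by such ``towers of complements'', and van den Dries \cite{vdD} gave a related characterization for fields and Hahn spaces. Our Lemma \ref{hahn} adapts their idea to groups. For the difficulties that non-divisible groups cause in Hahn's embedding theorem, see Clifford \cite{Cl} and Hill and Mott \cite{HM}.

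We work in NBG with global choice. Structures may be proper classes, except in \S\S6--8. Statements of \cite{EK} are numbered as in its arXiv version of December 2015.

\section{Preliminaries I: The surreal tree and Conway names}

The material of this section comes from \cite{Co,Go,E1,EK}. We regard surreal numbers as ordinal sequences of signs, ordered lexicographically, so that $x<_sy$ means that $x$ is a proper initial segment of $y$. The sets of predecessors of $x$ below and above $x$ are $L_{s(x)}$ and $R_{s(x)}$, with typical members $x^L$ and $x^R$. The word ``between'' includes the endpoints unless we say ``strictly''. We use the following facts freely.

\begin{proposition}\label{basic}
\textup{(i)} $p\le_sx$ if and only if $L_{s(p)}<x<R_{s(p)}$. In particular, $\{x:p\le_sx\}$ is convex. If $p<_sq\le_sx$, then $q$ and $x$ lie on the same side of $p$.

\textup{(ii)} Every nonempty convex subclass of an initial class has a \emph{simplest} member, one that is $\le_s$ all its members.

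\textup{(iii)} Let $x=\{L\mid R\}$, the simplest number with $L<x<R$. If $p<_sx$, then some \emph{option}, that is, some member of $L\cup R$, lies between $p$ and $x$.
\end{proposition}

Conway's formulas for sums and products are valid for any representations $\{L\mid R\}$ of the arguments \cite[Chapter 3]{Go}. Negation preserves $<_s$. The predecessors of a real number $r$ are the dyadic rationals met before $r$ when one walks from $0$ towards $r$ in unit steps and, after passing $r$, bisects repeatedly.

For an ordered class $\Gamma$, let $\bR((t^\Gamma))_{\On}$ be the ordered group of series $x=\sum_{\alpha<\beta}r_\alpha t^{y_\alpha}$, where $\beta$ is an ordinal, the $r_\alpha$ are nonzero reals and the $y_\alpha\in\Gamma$ strictly decrease. Write $\supp x$ for the set of exponents and $v(x)$ for the largest of them, with $v(0)=-\infty$. We call $z$ a \emph{truncation} of $x$ if $v(x-z)<\supp z$. For each $y\in\Gamma$ there is a unique expression
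\[
x=z+rt^y+u,\qquad \supp z>y>v(u),\quad r\in\bR,
\]
which we call the \emph{decomposition of $x$ at $y$}. A class of series is \emph{truncation closed} if it contains all truncations of its members, and \emph{cross sectional} if it contains every $t^y$.

Conway names identify $\No$ with $\bR((t^{\No}))_{\On}$, where $t^y$ is
\[
\omega^y=\{0,\ n\omega^{y^L}\mid 2^{-n}\omega^{y^R}\}\qquad(n\ge1).
\]
Every truncation of $x$ is $\le_sx$ \cite[Theorem 15]{E1}. Let $a$ and $b$ range over the displayed left and right options of $\omega^y$. For real $r>0$ we have
\begin{equation}\label{mono}
r\omega^y=\{r^L\omega^y+a\mid r^R\omega^y-a,\ b\}.
\end{equation}
Indeed, the product formula gives the left options $r^L\omega^y+(r-r^L)a$ and $r^R\omega^y-(r^R-r)b$, the latter being negative, and the right options $r^R\omega^y-(r^R-r)a$ and $r^L\omega^y+(r-r^L)b$. These bound the same convex class as the options in \eqref{mono}.

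\begin{proposition}\label{known}
\textup{(i) \cite[Lemma 3 and proof of Theorem 1]{EK}} Let $A$ be an initial subgroup of $\No$. Then $A$ is truncation closed and $\Gamma=v(A\setminus\{0\})$ is initial. For $y\in\Gamma$, the group $\bR_y=\{r\in\bR:r\omega^y\in A\}$ is infinite cyclic or contains $\bD$. It contains $\bD$ if $y\in R_{s(x)}$ for some $x\in\Gamma$.

\textup{(ii) \cite[Theorem 18]{E1}} The ordered fields having initial copies are, up to isomorphism, the truncation closed, cross sectional subfields of the fields $\bR((t^\Gamma))_{\On}$ with $\Gamma$ an initial subgroup of $\No$.
\end{proposition}

\section{Preliminaries II: Predecessors of a Conway name}

We need a short list of operations that generate all predecessors of a number. Such information is implicit in Gonshor's computation of sign expansions \cite[Chapter 5]{Go} and in Ehrlich's analysis of the tree \cite{E2}, but we give direct proofs. The first lemma is known (see \cite[\S4]{BM}), and the second extends \cite[Lemma 1]{EK}.

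\begin{lemma}\label{shift}
If $v(u),v(u')<\supp z$, then $z+u\le_sz+u'$ if and only if $u\le_su'$.
\end{lemma}

\begin{proof}
Suppose $u\le_su'$. Since $z\le_sz+(u'-u)$, we have $z^L+u<z+u'<z^R+u$. Also $z+u^L<z+u'<z+u^R$. The sum formula gives $z+u\le_sz+u'$.

Conversely, suppose $z+u\le_sz+u'$, and let $u''$ be the simplest number between $u$ and $u'$. Then $z+u''\le_sz+u$ by the first part, and $z+u\le_sz+u''$ by convexity. Hence $u=u''\le_su'$.
\end{proof}

\begin{lemma}\label{reducts}
Let $x=z+r\omega^y+u$ be the decomposition of $x$ at $y$. The following numbers are $<_sx$:
\begin{enumerate}
\item[(i)] $z+d\omega^y$, if $u=0$ and $d<_sr$;
\item[(ii)] $z+d\omega^y+\sgn(r-d)\,n\omega^w$, if $u=0$, $d<_sr$, $w\in L_{s(y)}$ and $n\ge1$ is an integer;
\item[(iii)] $z+d\omega^y$, if $u\ne0$, $y\in R_{s(v(u))}$, and $d$ is the simplest number strictly between $r$ and $r+\sgn(u)\eta$ for some real $\eta>0$.
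\end{enumerate}
\end{lemma}

\begin{proof}
In each case $d\in\bD$ and the number differs from $x$. By Lemma \ref{shift} we may assume $z=0$.

(i) The case $d=0$ is trivial, and by symmetry we may assume $d>0$. Since $d^L<r<d^R$, the number $r\omega^y$ lies strictly between the left and right options given by \eqref{mono} for $d\omega^y$.

(ii) By symmetry assume $d<r$, and put $p=d\omega^y$. Apply the sum formula to $p+n\omega^w$, using \eqref{mono} for $n\omega^w$. The left options are less than $p+n\omega^w$, hence less than $x$. As $n$ has no right predecessors, the right options are $p^R+n\omega^w$ and $p+2^{-k}\omega^{w^R}$. These exceed $x$, because $p^R>x$ by (i), and $w^R>y$ since $w<_sy$.

(iii) Again we may assume $d>0$. The number $r+u\omega^{-y}$ lies in the interval defining $d$, so $d^L\omega^y<x<d^R\omega^y$. The leading exponents of $x-d^L\omega^y$ and $d^R\omega^y-x$ are at least $v(u)$. Since $y<_sv(u)$, we have $v(u)>L_{s(y)}$. Thus, in the notation of \eqref{mono}, $d^L\omega^y+a<x<d^R\omega^y-a$. Also $x<b$. Hence $d\omega^y\le_sx$.
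\end{proof}

By a \emph{reduct} of $x$ we mean a proper truncation of $x$, or one of the numbers listed in Lemma \ref{reducts} for some $y$.

\begin{lemma}\label{closed}
A subclass of $\No$ is initial if and only if it contains all reducts of its members.
\end{lemma}

\begin{proof}
Reducts are predecessors. So, by induction on $<_s$, it suffices to show that whenever $p<_sx$, some reduct $x'$ of $x$ satisfies $p\le_sx'$. Suppose this fails for $p$ and $x$. Then no reduct of $x$ lies between $p$ and $x$. Moreover, every reduct of $x$ is $<_sp$, since the predecessors of $x$ form a chain. We claim that
\begin{equation}\label{near}
v(p-x)<w\quad\text{whenever } y\in\supp x \text{ and } w\in R_{s(y)}.
\end{equation}
Let $x=z+r\omega^w+u$ be the decomposition at $w$. Then $y\le v(u)<w$, so $w\in R_{s(v(u))}$ by convexity. For each real $\eta>0$, the truncation $z+r\omega^w$ and the reduct $z+d\omega^w$ from Lemma \ref{reducts}(iii) lie on opposite sides of $x$ and differ by less than $\eta\omega^w$. Hence $|p-x|<\eta\omega^w$, which proves \eqref{near}.

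Since $x$ is not a truncation of $p$, there is $y_0\in\supp x$ with $y_0\le v(p-x)$. Suppose $\supp x$ has no least member, and choose $y_0>y_1>\cdots$ in it. As $<_s$ is well founded, there is $n$ with $y_{n+1}\not<_sy_n$. The simplest $w\in[y_{n+1},y_n]$ then belongs to $R_{s(y_{n+1})}$ and satisfies $w\le y_0$, contrary to \eqref{near}.

So $x=z+r\omega^y$ with $y<\supp z$ and $r\neq0$. By symmetry assume $r>0$. Represent $x$ by the sum formula, using \eqref{mono} for $r\omega^y$. The options $z+r^L\omega^y+a$ and $z+r^R\omega^y-a$ are reducts, so they do not lie between $p$ and $x$. By \eqref{near}, neither do the options $z+b$. Finally, $z<_sp<_sx$ and $z<x$, so both $p$ and $x$ lie above $z$ and below every $z^R$. But $z^R+r\omega^y>z^R$, and $z^L+r\omega^y<z$ because $z\le_sz-r\omega^y$. Thus no option lies between $p$ and $x$, contradicting Proposition \ref{basic}(iii).
\end{proof}

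\section{Initial submonoids of $\No$}

We begin with the construction of the tree of exponents. Let $\lhd$ be a binary relation on an ordered class $\Gamma$. A \emph{pivot} of a convex class $I\subseteq\Gamma$ is a $w\in I$ such that $w\lhd y$ for all other $y\in I$. We say that $\lhd$ \emph{has enough pivots} if for each $y\in\Gamma$ there is a set $W_y\subseteq\Gamma$ which contains a pivot of every convex class containing $y$. When $\Gamma$ is a set, this just says that every nonempty convex subset has a pivot.

\begin{lemma}\label{tree}
If $\lhd$ has enough pivots, then there is an order isomorphism $f$ of $\Gamma$ onto an initial subclass of $\No$ such that $f(w)<_sf(y)$ implies $w\lhd y$. Any prescribed pivot of $\Gamma$ can be sent to $0$.
\end{lemma}

\begin{proof}
Enumerate $\Gamma$ in type at most $\On$, beginning with the prescribed pivot. For $y\in\Gamma$ we define $I_\alpha(y)$ and $w_\alpha(y)$ by recursion. Let $I_\alpha(y)$ be the convex class of those $x\in\Gamma$ which, for each $\beta<\alpha$, lie strictly on the same side of $w_\beta(y)$ as $y$. Let $w_\alpha(y)$ be the first pivot of $I_\alpha(y)$ in the enumeration. Stop when $w_\alpha(y)=y$.

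The $w_\alpha(y)$ are distinct, and each is enumerated no later than some member of $W_y$. So they all lie in one set, and the recursion stops at an ordinal $\alpha(y)$. Let $f(y)$ be the sign sequence of length $\alpha(y)$ whose $\beta$th sign is $+$ if and only if $y>w_\beta(y)$.

If $x\in I_\alpha(y)$, then by induction $w_\beta(x)=w_\beta(y)$ for all $\beta\le\alpha$. In particular, $f(w_\alpha(y))$ is the restriction of $f(y)$ to $\alpha$, so the range of $f$ is initial.

Given $x<y$, take the least $\alpha$ with $x\le w_\alpha(y)\le y$. Then $x\in I_\alpha(y)$, so $f(x)$ and $f(y)$ agree below $\alpha$. At $\alpha$, the sign of $f(x)$ is $-$ or undefined, that of $f(y)$ is $+$ or undefined, and they are not both undefined. Thus $f(x)<f(y)$. Finally, if $f(w)<_sf(y)$, then $w=w_\alpha(y)$ for some $\alpha<\alpha(y)$, and so $w\lhd y$.
\end{proof}

Now let $\Gamma$ be any ordered class and let $M\subseteq\bR((t^\Gamma))_{\On}$ be truncation closed. The \emph{fibres} of $M$ are the sets
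\[
M(z,y)=\{r\in\bR:z+rt^y\in M\}\qquad(z\in M,\ y\in\Gamma,\ y<\supp z).
\]
For distinct $w,y\in\Gamma$ define $w\lhd_My$ as follows.
\begin{itemize}
\item If $w<y$, it means that $z+dt^y+\sgn(r-d)\,nt^w\in M$ whenever $r$ belongs to a fibre $M(z,y)$, $d<_sr$ and $n\ge1$.
\item If $w>y$, it means that whenever $z+rt^w+u$ is the decomposition at $w$ of a member of $M$ and $v(u)=y$, the fibre $M(z,w)$ accumulates at $r$ from the right if $u>0$, and from the left if $u<0$.
\end{itemize}
These definitions use $<_s$ only for real numbers, where it is the bisection relation described in \S2.

\begin{theorem}\label{monoids}
An ordered monoid has an initial copy if and only if, for some ordered class $\Gamma$, it is isomorphic to a truncation closed submonoid $M$ of $\bR((t^\Gamma))_{\On}$ such that
\begin{enumerate}
\item[(i)] every fibre of $M$ is an initial subset of $\bR$, and
\item[(ii)] $\lhd_M$ has enough pivots.
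\end{enumerate}
For such an $M$, and any $f$ given by Lemma \ref{tree} for $\lhd_M$, the substitution $t^y\mapsto\omega^{f(y)}$ maps $M$ onto an initial submonoid of $\No$. If the monoid is a set, $\Gamma$ may be taken to be a set.
\end{theorem}

\begin{proof}
Let $M$ be an initial submonoid of $\No$, and let $\Gamma$ be the smallest initial class containing the supports of its members. Then $M$ is truncation closed, and Lemma \ref{reducts}(i) gives (i). By Lemma \ref{reducts}(ii) and (iii), $w<_sy$ implies $w\lhd_My$ for $w,y\in\Gamma$. So the simplest member of a convex subclass of $\Gamma$ is a pivot, and we may take $W_y=\{w:w\le_sy\}$.

Conversely, assume (i) and (ii). Use $f$ to identify $\Gamma$ with an initial subclass of $\No$, and hence $M$ with a submonoid of $\No$. By Lemma \ref{closed}, it suffices to show that $M$ is closed under reducts. It is closed under truncations, and by (i) under reducts of type (i).

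Since $\Gamma$ is initial, the exponent $w$ in a reduct of type (ii) lies in $\Gamma$. Then $w\lhd_My$, which says that the reduct is in $M$. Likewise, for a reduct of type (iii) we have $y\in\Gamma$ and $y\lhd_Mv(u)$. So $M(z,y)$ has a member strictly between $r$ and $r+\sgn(u)\eta$. Being initial, it contains the simplest number $d$ of that interval.
\end{proof}

\section{Initial subgroups of $\No$}

Let $G$ be an ordered abelian group. Its \emph{rank} is the class $\Gamma$ of Archimedean classes of nonzero elements, ordered by magnitude. Write $v(g)$ for the class of $g$, with $v(0)=-\infty$, and put
\[
G^y=\{g:v(g)\le y\},\qquad G_y=\{g:v(g)<y\}.
\]
By H\"older's theorem, $G^y/G_y$ embeds in $\bR$. A \emph{convex factor} of $G$ is a quotient $C'/C$ of convex subgroups $C\subsetneq C'$. A nontrivial ordered group is \emph{discrete} if it has a least positive element, and is \emph{densely ordered} otherwise. Quotients of proper classes are formed by choosing representatives.

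Call a convex subgroup \emph{small} if it has a cofinal subset. A \emph{tower} on $G$ is a family of homomorphisms $\pi_C:G\to C$, one for each small convex subgroup $C$, such that
\begin{itemize}
\item $\pi_C$ is the identity on $C$;
\item $\pi_C\pi_{C'}=\pi_C$ whenever $C\subseteq C'$;
\item for each $g\in G$, the elements $\pi_C(g)$ form a set.
\end{itemize}
In NBG the family is indexed by the cofinal subsets. If $G$ is a set, then every convex subgroup is small and the last clause is automatic. In that case, putting $K_C=\ker\pi_C$, a tower is just a choice of decompositions $G=K_C\oplus C$ with $K_{C'}\subseteq K_C$ whenever $C\subseteq C'$.

\begin{lemma}\label{hahn}
Every truncation closed group of power series has a tower. Conversely, let $G$ have rank $\Gamma$ and a tower, write $\pi_y=\pi_{G^y}$, and let $j_y:G^y/G_y\to\bR$ be embeddings of ordered groups. Then
\[
\iota(g)=\sum_{y\in\Gamma} j_y\big(\pi_y(g)+G_y\big)\,t^y
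\]
is an isomorphism of $G$ onto a truncation closed subgroup of $\bR((t^\Gamma))_{\On}$, all of whose fibres at $y$ equal the image of $j_y$.
\end{lemma}

\begin{proof}
For the first assertion, let $\pi_C(g)$ be the sum of those terms of $g$ whose exponent is at most $v(c)$ for some $c\in C$. It is $g$ minus a truncation of $g$, and the three clauses are immediate.

For the converse, the support of the formal sum $\iota(g)$ is $\{y:v(\pi_yg)=y\}$, which is a set by the last clause. Suppose it contains $y_0<y_1<\cdots$. The convex subgroup $C=\bigcup_nG^{y_n}$ is small, and $\pi_Cg\in G^{y_n}$ for some $n$. Then
\[
\pi_{y_{n+1}}g=\pi_{y_{n+1}}\pi_Cg=\pi_Cg\in G_{y_{n+1}},
\]
a contradiction. So $\iota(g)$ is a power series.

The map $\iota$ is additive. If $y=v(g)$, then $\pi_xg=g$ for $x\ge y$, so $\iota(g)$ has leading term $j_y(g+G_y)t^y$. Hence $\iota$ is an embedding of ordered groups. For any $y$ and $g$, the series $\iota(\pi_yg)$ consists of the terms of $\iota(g)$ with exponent at most $y$. So every proper truncation of $\iota(g)$ has the form $\iota(g-\pi_yg)$. In particular $\iota(G)$ contains the leading terms of its members, which gives the assertion about fibres.
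\end{proof}

\begin{theorem}\label{groups}
An ordered abelian group $G$ has an initial copy if and only if
\begin{enumerate}
\item[(a)] $G$ has a tower;
\item[(b)] every densely ordered convex factor of $G$ has a subgroup isomorphic to $\bD$;
\item[(c)] every convex subgroup $C$ with $G/C$ discrete is small.
\end{enumerate}
Condition \textup{(c)} is automatic if $G$ is a set.
\end{theorem}

\begin{proof}
Let $G$ be an initial subgroup of $\No$, with $\Gamma$ and $\bR_y\cong G^y/G_y$ as in Proposition \ref{known}(i). Lemma \ref{hahn} gives (a).

Given a convex factor $C'/C$, let $y$ be the simplest member of the convex subclass $I=v(C'\setminus C)$ of $\Gamma$. If $\bD\subseteq\bR_y$, then $\bD\omega^y$ embeds in $C'/C$. Otherwise $\bR_y$ is cyclic and $y$ is not a right predecessor of any member of $\Gamma$. Then $y=\min I$, so $C=G_y$ and $C'/C$ is discrete. This proves (b).

If $G/C$ is discrete, then $C=G_y$ for some $y$ with $\bR_y$ cyclic. For $x<y$ in $\Gamma$, the simplest member of $[x,y]$ cannot be $y$, so it belongs to $L_{s(y)}$. Thus $\{0\}\cup\{n\omega^w:w\in L_{s(y)},\ n\in\bN\}$ is cofinal in $C$. This proves (c).

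Conversely, assume (a)--(c). Let $\Gamma$ be the rank of $G$, and let $S$ be the class of $y\in\Gamma$ with $G^y/G_y$ cyclic. For $y\in S$ choose $j_y$ with image $\bZ$. For $y\notin S$ the factor $G^y/G_y$ is densely ordered, so by (b) we can scale $j_y$ to make its image contain $\bD$. By Lemma \ref{hahn}, $M=\iota(G)$ is truncation closed and its fibres are initial in $\bR$.

Since $M$ is a group containing every $t^w$, we have $w\lhd_My$ whenever $w<y$. If $w\notin S$, the fibres at $w$ are dense in $\bR$, so $w\lhd_My$ also holds for $y<w$. Therefore
\begin{equation}\label{piv}
\text{$w\in I$ is a pivot of the convex class $I$ if $w\notin S$ or $w=\min I$.}
\end{equation}
By Theorem \ref{monoids}, it remains to find the sets $W_y$.

We first show that every nonempty convex subclass $I$ of $\Gamma$ contained in $S$ has a least member. Otherwise the convex factor $C'/C$ with $v(C'\setminus C)=I$ is densely ordered. By (b) it has a nonzero element $g+C$ divisible by every power of $2$. Putting $y=v(g)\in I$, the nonzero image of $g$ in $G^y/G_y\cong\bZ$ is then divisible by every power of $2$, which is absurd.

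For $y\notin S$ take $W_y=\{y\}$. For $y\in S$ let
\[
J=\{x\le y:[x,y]\subseteq S\}.
\]
Every nonempty final segment of $J$ has a least member, so $J$ is well ordered. For each $x\in J$ the group $G/G_x$ is discrete, so by (c) the class $\Gamma^{<x}$ has a cofinal subset. It follows that $J$ is a set. Indeed, otherwise there would be a least $x\in J$ with $J^{<x}$ a proper class, and yet $J^{<x}$ would be a union of sets indexed by a set.

Let $m=\min J$ and let $X$ be a cofinal subset of $\Gamma^{<m}$. Each interval $[x,m)$ with $x<m$ has a member outside $S$, since $x\notin J$. So we may arrange that $X\cap S=\varnothing$. A convex class containing $y$ either has a member below $m$, in which case it meets $X$, or has a least member, which lies in $J$. By \eqref{piv}, $W_y=J\cup X$ is as required.
\end{proof}

\begin{remark*}
Condition (c) is needed for proper classes. Let $\Gamma$ be $\On$ with a greatest element $\infty$ adjoined. The group of finite sums with integer coefficient at $\infty$ and dyadic coefficients elsewhere satisfies (a) and (b), but not (c).
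\end{remark*}

\subsection{Discretely ordered initial subgroups}

The ring $\Oz$ of omnific integers consists of the numbers whose Conway names have no negative exponents and an integer coefficient at the exponent $0$. The next result answers Question 2 of \cite{EK}.

\begin{corollary}
Every discrete initial subgroup of $\No$ has an initial copy contained in $\Oz$.
\end{corollary}

\begin{proof}
Such a group satisfies (a)--(c), so we may carry out the second half of the preceding proof. The rank has a least element $y$, and $y\in S$. By \eqref{piv}, $y$ is a pivot of $\Gamma$, so Lemma \ref{tree} allows $f(y)=0$. In the resulting initial copy all exponents are nonnegative, and the coefficients at $0$ lie in the image $\bZ$ of $j_y$.
\end{proof}

\section{Groups whose convex subgroups are direct summands}

From now on all structures are sets. Call an ordered abelian group \emph{split} if each of its convex subgroups is a direct summand. We now determine when ``split'' can replace condition (a). Both being split and having a tower pass to convex factors: if $C\subseteq E\subseteq C'$, a retraction onto $E$ induces a retraction $C'/C\to E/C$.

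\begin{lemma}\label{glue}
Let $H$ be split. Suppose given a chain of convex subgroups of one of the following kinds:
\begin{enumerate}
\item[(i)] $0=C_0\subset C_1\subset\cdots\subset C_\lambda=H$, well ordered, with unions at limit stages;
\item[(ii)] $H=C_0\supset C_1\supset\cdots$, of length $\omega$, with intersection $0$.
\end{enumerate}
If all quotients of consecutive members have towers, then so does $H$.
\end{lemma}

\begin{proof}
Let $L_i$ be a complement of the smaller of $C_i,C_{i+1}$ in the larger. In case (i), $H=\bigoplus_iL_i$, and we put $K_{C_\alpha}=\bigoplus_{i\ge\alpha}L_i$. In case (ii) put $K_{C_n}=\bigoplus_{i<n}L_i$ and $K_{\{0\}}=H$. These are nested complements, and $K_C=K_{C'}\oplus L_i$ for consecutive members $C\subset C'=C\oplus L_i$.

Any other convex subgroup $E$ lies between such a pair, and $E=C\oplus(E\cap L_i)$. Let $K_E$ be the sum of $K_{C'}$ and the complement of $E\cap L_i$ in a fixed tower on $L_i\cong C'/C$. Then $H=K_E\oplus E$ and $K_{C'}\subseteq K_E\subseteq K_C$, so the whole family is nested.
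\end{proof}

\begin{lemma}\label{scattered}
A split group $G$ has a tower if its rank $\Gamma$ contains neither a copy of the ordered set $\bQ$ nor a strictly decreasing $\omega_1$-sequence.
\end{lemma}

\begin{proof}
We use a Hausdorff condensation argument. Call a nonempty convex set $I\subseteq\Gamma$ \emph{good} if the convex factor of $G$ corresponding to $I$ has a tower. Singletons are good, and so are nonempty convex subsets of good sets. By Lemma \ref{glue}(i), a convex union of two good sets is good. Hence ``the closed interval between $x$ and $y$ is good'' is an equivalence relation with convex classes.

Let $I$ be a class and let $y\in I$. Lemma \ref{glue}(i), applied along a well ordered cofinal subset, shows that $I^{\ge y}$ is good. The set $I^{\le y}$ has either a least member or a decreasing coinitial $\omega$-sequence. It is therefore good, in the second case by Lemma \ref{glue}(ii). So every class is good.

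Two classes cannot be adjacent, since their union would be good. If there were more than one class, the classes would thus be densely ordered and $\Gamma$ would contain a copy of $\bQ$. Hence $\Gamma$ is empty or good.
\end{proof}

The next two lemmas show that neither hypothesis can be dropped. A group is \emph{reduced} if it has no nonzero divisible subgroup.

\begin{lemma}\label{countable}
There is a countable, reduced, $2$-divisible split group with no tower.
\end{lemma}

\begin{proof}
\emph{The group.} Let $T$ be the set of finite sequences of natural numbers. Write $\sigma\subseteq\tau$ if $\tau$ extends $\sigma$, and $\sigma i$ for $\sigma$ followed by $i$. Let $\sigma\prec\tau$ if $\sigma\subsetneq\tau$ or if $\sigma$ has the smaller entry at the first place where they differ. This is a linear order, and each cone $[\sigma]=\{\tau:\sigma\subseteq\tau\}$ is convex.

Let $e_\sigma$, $g_\sigma$ and $u_\sigma$ be the indicator functions of $\{\sigma\}$, $[\sigma]$ and $\{\tau:\tau\succeq\sigma\}$. The $e_\sigma$ and $g_\sigma$ are linearly independent over $\bQ$, as one sees by evaluating a relation at $\sigma i$ for each $\sigma$ and large $i$. Since
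\[
g_\varnothing=u_\varnothing,\qquad e_\sigma=u_\sigma-u_{\sigma0},\qquad g_{\sigma i}=u_{\sigma i}-u_{\sigma(i+1)},
\]
their $\bQ$-span $V$ is also the span of the $u_\sigma$. So each nonzero member of $V$ has a $\prec$-first nonzero value, and we order $V$ by the sign of that value.

Choose pairwise distinct odd primes $p_\sigma,q_\sigma$ $(\sigma\in T)$. Let $B_\sigma$ be the ring generated by $1/2$, the $1/p_\rho$ with $\rho\subsetneq\sigma$, and the $1/q_\rho$ with $\rho\subseteq\sigma$. Let $A_\sigma=B_\sigma[1/p_\sigma]$. Thus $B_\sigma\subseteq A_\sigma\subseteq B_\tau$ for $\sigma\subsetneq\tau$. Put
\[
G=\bigoplus_{\sigma\in T}(A_\sigma e_\sigma\oplus B_\sigma g_\sigma)\subseteq V.
\]
This group is countable, reduced and $2$-divisible. Its rank is $T$ with $\prec$ reversed. Its convex subgroups are the groups $C_F$ of elements vanishing outside $F$, where $F$ is a final segment of $(T,\prec)$.

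\emph{$G$ is split.} Fix $F$. The sequences whose cones meet both $F$ and $T\setminus F$ form a chain closed under initial segments. Denote them by $\sigma_0\subset\sigma_1\subset\cdots$. None of them belongs to $F$.

Suppose the chain is finite or empty. Then each $[\sigma_n]\setminus F$ is a finite disjoint union of sets $\{\tau\}$ and $[\tau]$ with $\tau\supseteq\sigma_n$. Hence multiplication by the indicator function of $F$ maps $G$ into $G$, and it is a retraction onto $C_F$.

Suppose the chain is infinite. Let $h_n$ be the indicator function of the part of $[\sigma_n]$ that comes after $[\sigma_{n+1}]$. Then
\begin{equation}\label{branch}
h_n=g_{\sigma_n}-e_{\sigma_n}-g_{\sigma_{n+1}}-\sum_{i:\ \sigma_ni\prec\sigma_{n+1}}g_{\sigma_ni},
\end{equation}
so $B_{\sigma_n}h_n\subseteq C_F$. Define a linear map $\pi$ on $V$ as follows. For $\tau$ outside the chain, let $\pi$ fix $e_\tau$ and $g_\tau$ if $\tau\in F$, and kill both otherwise. On the chain put
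\[
\pi(g_{\sigma_n})=h_n,\qquad \pi(e_{\sigma_n})=-h_{n+1}.
\]
Since $A_{\sigma_n}\subseteq B_{\sigma_{n+1}}$, we have $\pi(G)\subseteq C_F$. By \eqref{branch}, $\pi(h_n)=h_n+h_{n+1}-h_{n+1}=h_n$. Each $\tau\in F$ satisfies $h_n(\tau)=1$ for some $n$, and then $u_\tau$ is $h_0+\dots+h_n$ minus finitely many $e_\rho$ and $g_\rho$ with $\rho\in F$. So $\pi$ fixes the $u_\tau$ with $\tau\in F$, whose span contains $C_F$. Thus $\pi$ retracts $G$ onto $C_F$.

\emph{$G$ has no tower.} Suppose it has one. Let $\pi_\tau$ be its retraction onto the group $C_\tau$ of elements vanishing before $\tau$. For $\tau=\sigma i$ write $\tau^+=\sigma(i+1)$ and $\theta_\tau=\pi_\tau-\pi_{\tau^+}$. The tower identities give $\theta_{\tau'}\theta_\tau=\theta_{\tau'}$ whenever $\varnothing\ne\tau\subseteq\tau'$.

Put $H_\tau=\bigoplus_{\rho\supseteq\tau}(A_\rho e_\rho\oplus B_\rho g_\rho)$. The subgroups
\[
\bigcap_kq_\tau^kG=H_\tau\qquad\text{and}\qquad\bigcap_kp_\sigma^kG=A_\sigma e_\sigma\oplus\bigoplus_iH_{\sigma i}
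\]
are preserved by every endomorphism of $G$. From the first, $\pi_{\tau^+}(H_\tau)\subseteq H_\tau\cap C_{\tau^+}=0$. So $\pi_{\sigma n}$ kills $H_{\sigma i}$ for $i<n$. From the second, $\pi_{\sigma0}(e_\sigma)$, which vanishes at $\sigma$, lies in $\bigoplus_{i<N(\sigma)}H_{\sigma i}$ for some integer $N(\sigma)$. So $\pi_{\sigma n}(e_\sigma)=0$ for $n\ge N(\sigma)$. For such $n$ it follows that
\[
\pi_{\sigma n}(g_\sigma)=g_\sigma-e_\sigma-\sum_{i<n}g_{\sigma i},
\]
because the right side is in $C_{\sigma n}$ and $\pi_{\sigma n}$ kills the subtracted terms. Hence $\theta_{\sigma n}(g_\sigma)=g_{\sigma n}$ for all $n\ge N(\sigma)$.

Now let $\rho_0=\varnothing$, let $\rho_{n+1}$ be $\rho_n$ followed by $N(\rho_n)$, and let $\tau_n=\rho_{n+1}^+$. By induction, $\theta_{\rho_{n+1}}(g_\varnothing)=g_{\rho_{n+1}}$ and $\theta_{\tau_n}(g_\varnothing)=g_{\tau_n}$. Therefore $\pi_{\tau_n}(g_\varnothing)$ has value $1$ at $\tau_n$. So every $\tau_n$ lies in the support of the series $\iota(g_\varnothing)$ of Lemma \ref{hahn}. But $\tau_{n+1}\prec\tau_n$, so the $\tau_n$ strictly increase in the rank. This is impossible.
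\end{proof}

The second example uses ladder systems, a standard device in the theory of uncountable abelian groups.

\begin{lemma}\label{ladder}
There is a reduced, $2$-divisible split group with no tower whose rank is $\omega_1$ reversed.
\end{lemma}

\begin{proof}
\emph{The group.} Order $\bQ^{\omega_1}$ by the sign of the first nonzero value, and let $e_\alpha$ be the indicator function of $\{\alpha\}$. Let $\Lambda$ be the set of nonzero countable limit ordinals. Partition the primes greater than $7$ into two infinite sets $P$ and $Q$. Choose sets $P_\alpha\subseteq P$ $(\alpha\in\omega_1\setminus\Lambda)$ that are pairwise incomparable under inclusion, and likewise sets $Q_\delta\subseteq Q$ $(\delta\in\Lambda)$. Put $P_\delta=P\cup Q_\delta$ for $\delta\in\Lambda$. For every $\alpha<\omega_1$, let $R_\alpha=\bD[1/p:p\in P_\alpha]$.

For $\delta\in\Lambda$ choose successor ordinals $\delta_0<\delta_1<\cdots$ with limit $\delta$, and put
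\[
z_{\delta,n}=\tfrac13e_\delta+\sum_{k\ge n}7^{k-n}e_{\delta_k}.
\]
Then
\begin{equation}\label{rel}
7z_{\delta,n+1}=z_{\delta,n}-e_{\delta_n}+2e_\delta.
\end{equation}
Let $E=\bigoplus_\alpha R_\alpha e_\alpha$ and $G=E+\sum_{\delta,n}\bD z_{\delta,n}$.

By \eqref{rel}, each $g\in G$ is a member of $E$ plus a finite sum $\sum_\delta a_\delta z_{\delta,n}$, with a single $n$ and with $a_\delta\in\bD$. Distinct ladders have finite intersection, so $g(\delta_k)=7^{k-n}a_\delta$ for large $k$. Consequently $g\mapsto(\lim_k7^{-k}g(\delta_k))_\delta$ induces an isomorphism
\[
G/E\cong\bigoplus_{\delta\in\Lambda}\bZ[1/14].
\]
So $G$ is reduced, and it is clearly $2$-divisible. Its nonzero convex subgroups are the groups $C_\beta$ of elements vanishing below $\beta$, for $\beta<\omega_1$. If $\delta\in\Lambda$ and $g\in C_\delta$, then $a_\delta=0$, and so $g(\delta)\in R_\delta$.

\emph{$G$ is split.} For $\beta\notin\Lambda$, multiplication by the indicator function $\chi_\beta$ of $[\beta,\omega_1)$ retracts $G$ onto $C_\beta$. For $\delta\in\Lambda$ put
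\[
\mu(g)=g(\delta)+2\sum_{k<m}g(\delta_k)-\tfrac13g(\delta_m)\qquad(m\text{ large}).
\]
This does not depend on $m$, since eventually $g(\delta_{m+1})=7g(\delta_m)$. We have $\mu(z_{\delta,n})=0$, $\mu(z_{\delta',n})\in\bZ$ for $\delta'\ne\delta$, and $\mu(E)\subseteq R_\delta$. So $\mu$ is a homomorphism $G\to R_\delta$, and $g\mapsto\mu(g)e_\delta+\chi_{\delta+1}g$ retracts $G$ onto $C_\delta$.

\emph{$G$ has no tower.} Suppose it has one, with retractions $\pi_\beta:G\to C_\beta$. For $\delta\in\Lambda$ define $\lambda_\delta:G\to R_\delta$ by $\lambda_\delta(g)=(\pi_\delta g)(\delta)$. Then $\lambda_\delta(e_\delta)=1$. Also $\lambda_\delta$ kills $R_{\delta'}e_{\delta'}$ for every other $\delta'\in\Lambda$, because some prime is invertible in $R_{\delta'}$ but not in $R_\delta$.

Let $\alpha\notin\Lambda$. The element $\pi_{\alpha+1}(e_\alpha)$ is divisible in $G$ by all powers of all primes in the nonempty set $P_\alpha$. By the description of $G/E$, it lies in $E$ and is so divisible there. Hence it is nonzero at only finitely many $\beta$, and each of these satisfies $\beta>\alpha$ and $P_\beta\supseteq P_\alpha$, so that $\beta\in\Lambda$. For $\delta>\alpha$ in $\Lambda$ we have $\lambda_\delta(e_\alpha)=\lambda_\delta(\pi_{\alpha+1}e_\alpha)$. Therefore
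\begin{equation}\label{finite}
\lambda_\delta(e_\alpha)\ne0\text{ for only finitely many }\delta>\alpha\text{ in }\Lambda.
\end{equation}

On the other hand, for each $\delta\in\Lambda$ there is $n(\delta)$ with $\lambda_\delta(e_{\delta_{n(\delta)}})\neq0$. Otherwise, by \eqref{rel}, the elements $c_n=3\lambda_\delta(z_{\delta,n})-1$ of $R_\delta$ would satisfy $c_n=7c_{n+1}$. As $7$ is not invertible in $R_\delta$, this would give $c_0=0$ and so $1/3\in R_\delta$, which is false. By Fodor's lemma, the regressive function $\delta\mapsto\delta_{n(\delta)}$ is constant on an uncountable set. This contradicts \eqref{finite}.
\end{proof}

\begin{theorem}\label{split}
For an ordered set $\Gamma$ the following are equivalent.
\begin{enumerate}
\item[(i)] The ordered abelian groups of rank $\Gamma$ that have initial copies are exactly the split ones satisfying condition \textup{(b)} of Theorem \ref{groups}.
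\item[(ii)] $\Gamma$ contains neither a copy of $\bQ$ nor a strictly decreasing $\omega_1$-sequence.
\end{enumerate}
Moreover, some countable split group satisfying \textup{(b)} has no initial copy.
\end{theorem}

\begin{proof}
Theorem \ref{groups} and Lemma \ref{scattered} show that (ii) implies (i). Every $2$-divisible group satisfies (b), so Lemma \ref{countable} gives the last assertion.

Suppose (ii) fails. Every countable ordered set embeds in $\bQ$, so $\Gamma$ contains a copy $\Gamma_0$ of the rank of one of the groups $G$ constructed in Lemmas \ref{countable} and \ref{ladder}. Regard $G$ as a group of functions $\Gamma\to\bQ$ vanishing outside $\Gamma_0$. Let $N$ be the group of finitely supported functions $\Gamma\to\bQ$ vanishing on $\Gamma_0$. Order $G'=G\oplus N$ by the sign at the greatest point of $\Gamma$ at which a function is nonzero.

Then $G'$ is $2$-divisible and has rank $\Gamma$. Each of its convex subgroups is the sum of a convex subgroup of $G$ and a summand of $N$, so $G'$ is split. Since $G$ is reduced, every endomorphism of $G'$ preserves $N$. If $G'$ had a tower, its retractions onto the convex hulls of the convex subgroups of $G$ would induce a tower on $G'/N\cong G$. So $G'$ has no initial copy, and (i) fails.
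\end{proof}

\section{Optimality results for set models}

In \cite[Theorem 6]{EK} it is shown that a theory of ordered abelian groups strictly weaker than that of the divisible ones has a model with no initial copy, and likewise for theories of ordered fields strictly weaker than that of real closed fields. The models used there are proper classes. Question 1 of \cite{EK} asks whether NBG proves the same for set models. We shall see that the answers for groups and for fields differ.

The first lemma is well known (compare \cite{DL}); we include the short proof.

\begin{lemma}\label{lex}
If $C$ is a convex subgroup of an ordered abelian group $G$, then $G$ is elementarily equivalent to the lexicographic product $(G/C)\times C$.
\end{lemma}

\begin{proof}
Let $*$ denote the ultrapower by a nonprincipal ultrafilter on $\bN$. The group $C^*$ is $\aleph_1$-saturated, hence pure-injective \cite{EF}. It is convex, hence pure, in $G^*$. So it is a direct summand, and $G^*\cong(G/C)^*\times C^*\cong((G/C)\times C)^*$ as ordered groups.
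\end{proof}

\begin{lemma}\label{dense}
Let $K$ be an ordered field whose universe is a set. If a dense subfield $F$ of $K$ has an initial copy, then so does $K$.
\end{lemma}

\begin{proof}
If $F$ is Archimedean, then so is $K$, and every subfield of $\bR$ is initial. Otherwise, by Proposition \ref{known}(ii), we may identify $F$ with a truncation closed, cross sectional subfield of $\bR((t^\Gamma))_{\On}$. Here $\Gamma$ is a nontrivial initial subgroup of $\No$, and it is a set.

Call $a\in F$ a \emph{$y$-approximation} of $x\in K$ if $n|x-a|<t^y$ for all $n\in\bN$. Such approximations exist for all $y\in\Gamma$, because $F$ is dense and $\Gamma$ has no least element. Any two $y$-approximations of $x$ have the same terms with exponent at least $y$. So there is a unique formal sum $\varphi(x)$ which, for every $y$, agrees with the $y$-approximations of $x$ at all exponents at least $y$. Every nonempty subset of its support has a greatest element, so $\varphi(x)$ is a power series. Each proper truncation of $\varphi(x)$ is a truncation of a member of $F$, and so lies in $F$.

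The map $\varphi$ is the identity on $F$. It is continuous for the order topologies: if $n|x-x'|<t^y$ for all $n$, then $v(\varphi(x)-\varphi(x'))<y$. By density, $\varphi$ preserves sums, products and weak inequalities. Hence it is an embedding of ordered fields. Its image is truncation closed and cross sectional, so Proposition \ref{known}(ii) applies.
\end{proof}

\begin{theorem}\label{sets}
\textup{(i)} Every non-divisible ordered abelian group is elementarily equivalent to a countable one with no initial copy. Hence all set models of a theory of ordered abelian groups have initial copies if and only if the theory implies divisibility.

\textup{(ii)} There is a theory of ordered fields, strictly weaker than the theory of real closed fields, all of whose set models have initial copies.
\end{theorem}

\begin{proof}
(i) Let $G\ne pG$, where $p$ is prime. By compactness and the L\"owenheim--Skolem theorem, there is a countable $H\equiv G$ with a positive element $a\notin pH$ and an element that exceeds all multiples of $a$ and is divisible by all powers of $p$. Let $C$ be the convex subgroup generated by $a$. Then $\bZ[1/p]$ embeds in $H/C$.

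Say that $c\in C$ \emph{represents} the $p$-adic integer $\xi=\sum_k\xi_kp^k$, where $0\le\xi_k<p$, if
\[
c\equiv\sum_{k<n}\xi_kp^ka\pmod{p^nC}\qquad\text{for all }n.
\]
Since $a$ has order $p^n$ modulo $p^nC$, each $c$ represents at most one $\xi$. As $C$ is countable, some $\xi$ is not represented. Adjoin to $C$ generators $z_n$ subject to $z_n=pz_{n+1}+\xi_na$. The result is an abelian group containing $C$ with quotient $\bZ[1/p]$. It has no retraction onto $C$, since the image of $z_0$ would represent $\xi$. Thus $\Ext(\bZ[1/p],C)\neq0$.

The restriction map $\Ext(H/C,C)\to\Ext(\bZ[1/p],C)$ is onto. So there is a nonsplit exact sequence $0\to C\to H'\to H/C\to0$ of countable abelian groups. Call an element of $H'$ positive if its image in $H/C$ is positive or if it is a positive element of $C$. Then $C$ is convex in $H'$, and Lemma \ref{lex} gives $H'\equiv(H/C)\times C\equiv H\equiv G$. Since $C$ is not a summand of $H'$, Theorem \ref{groups} shows that $H'$ has no initial copy. The second assertion follows, since divisible groups have initial copies \cite{E1}.

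(ii) We use the classical device of defining a field of constants by a curve of genus one. Let $T$ be the first-order theory of those ordered fields $K$ in which
\[
F=\{x\in K:1+x^4\text{ is a square in }K\}
\]
is a dense, real closed subfield. Every real closed field is a model of $T$, with $F=K$. Real closed fields have initial copies \cite{E1}, so by Lemma \ref{dense} every set model of $T$ has one.

It remains to find a model of $T$ that is not real closed. Let $k$ be the field of real algebraic numbers, and let $K=k(\tau)\subseteq\bR$ with $\tau$ transcendental. Clearly $k\subseteq F$. If some $x\in K\setminus k$ belonged to $F$, then $k(x,\sqrt{1+x^4})$ would be a function field of genus one inside $k(\tau)$, contrary to L\"uroth's theorem. So $F=k$, which is real closed and dense in $K$. Thus $K$ is a model of $T$, although $|\tau|$ has no square root in $K$.
\end{proof}

\begin{remark*}
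Part (ii) is consistent with \cite[Theorem 6]{EK}: if $\Gamma$ is a proper class, the formal sum $\varphi(x)$ in Lemma \ref{dense} may have a proper class of terms. However, it is also stated in \cite[\S8]{EK} that the set version of that theorem follows from an inaccessible cardinal or an instance of GCH. Part (ii) shows that this statement cannot be maintained for fields.
\end{remark*}

\section{Further open questions}

Theorem \ref{sets}(i) identifies the theories of ordered abelian groups all of whose set models have initial copies. We have not determined which theories have at least one such model.

\begin{question}
Is every ordered abelian group elementarily equivalent to an initial subgroup of $\No$?
\end{question}

For fields, Theorem \ref{sets}(ii) leaves a classification problem.

\begin{question}
For which complete theories of ordered fields do all set models have initial copies? Must every set model of such a theory have a dense real closed subfield?
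\end{question}

\end{document}
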